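\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pen}{\operatorname{pen}}

\title{A short proof of the oracle inequality\\
for joint variable and rank selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunea, She and Wegkamp showed that a penalized least squares estimator
adapts to both the rank and the row sparsity of the coefficient matrix in
multivariate response regression, for an arbitrary design. We give a
self-contained proof of their oracle inequality in about a page. It uses
two orthogonal projections and the moment generating functions of the
normal and chi-square laws. It needs no Gaussian comparison or
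concentration theorem, no covering argument and no separation into cases.
Every penalty constant $c>3$ is covered, and the three constants of the
original bound all decrease. The same argument handles selection among
random candidates, as well as a smaller, additive penalty.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the multivariate response regression model
\begin{equation}\label{model}
Y=XA+E,
\end{equation}
one observes an $m\times n$ matrix $Y$ and a nonrandom $m\times p$ design
$X$. The entries of $E$ are independent $N(0,\sigma^2)$ variables, and the
aim is to estimate $XA$. For a $p\times n$ matrix $B$, write $r(B)$ for its
rank and $J(B)$ for the set of indices of its nonzero rows. A good
estimator should have small risk whenever $r(A)$ and $|J(A)|$ are small,
without being told either number.

The main theorem of \citet[Theorem~1]{BSW12} states that their joint rank
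and row selection (JRRS) estimator $\hat B$ has this property. With penalty
constant $c=12$, and for every $B\ne0$,
\begin{equation}\label{original}
\EE\bigl[\|XA-X\hat B\|_F^2\bigr]\le
10\|XA-XB\|_F^2+8\pen(B)+768\,n\sigma^2e^{-n/2}.
\end{equation}
They add that any $c>3$ may be used, with other constants. This article
gives a simpler proof of both assertions.

A proof has to control $\langle E,X\hat B-XB\rangle$, and it meets two
obstacles. The first is geometric. The penalty multiplies a rank by a
function of a support size, so bounding the rank and the support of
$\hat B-B$ produces mixed terms, such as $r(\hat B)|J(B)|$, that occur in
neither penalty. We avoid them by projecting out the column space of $XB$.
The noise in this fixed space is a chi-square variable, and what remains of
$X\hat B-XB$ involves only the rank and the support of $\hat B$.

The second obstacle is probabilistic. The largest singular value $d_1(G)$
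of a $k\times n$ standard Gaussian matrix $G$ has to be controlled for all
supports at once. We multiply $G$ by one independent Gaussian vector and
integrate in the two possible orders. This gives
\begin{equation}\label{key}
\EE\exp\{d_1^2(G)/3\}\le e^{n+k},
\end{equation}
which can be summed directly over the supports.

Section~\ref{sec:background} reviews earlier arguments and the origin of
these two ideas. Section~\ref{sec:product} states the oracle inequality and
its version for random candidates, and Section~\ref{sec:additive} treats an
additive penalty. All proofs are in the Appendix, where
Section~\ref{app:one} alone proves \eqref{original}.

\subsection{Background}\label{sec:background}

The proof of \citet{BSW12} cuts $J(B)\cup J(\hat B)$ into three blocks,
distributes the two penalties over the blocks by a concavity argument, and
treats $\hat B=0$ separately. Its maximal inequality comes from integrating
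the tail bound
$\mathbb P\{d_1(G)\ge\sqrt n+\sqrt k+t\}\le e^{-t^2/2}$, quoted from
\citet{BSW11}. That bound rests on a Gaussian comparison theorem and on
Gaussian concentration; see \citet{DS01}. None of these steps is used here.

Later treatments concern related estimators. In the chapter on multivariate
regression of \citet{Giraud21}, a rank is selected for each support and
then a support is selected. The analysis relies on the same two Gaussian
theorems. \citet[Theorem~2]{She17} uses an additive penalty, which gives a
better rate, and allows sub-Gaussian noise. That proof goes through metric
entropy and chaining, and the penalty constant is only specified to be
sufficiently large. Table~\ref{tab:tools} compares the tools.

\begin{table}[ht]
\centering
\caption{Probabilistic tools behind oracle inequalities for joint rank and
row selection}\label{tab:tools}
\smallskip
\begin{tabular}{rl}
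\hline
\citet{BSW12}: & Gaussian comparison and concentration\\
\citet{Giraud21}: & Gaussian comparison and concentration\\
\citet{She17}: & covering numbers and chaining\\
This article: & normal and chi-square moment generating functions\\
\hline
\end{tabular}
\end{table}

Our ingredients have precedents. Comparing criterion values and taking a
weighted sum over models is the standard scheme of model selection
\citep{BM01}. Splitting the noise along a fixed low rank competitor appears
in \citet[Lemma~3]{Giraud11} for rank selection, and orthogonal
decompositions of this kind are also used by \citet{She17} and
\citet{Giraud21}. Estimating a matrix norm with a random test vector goes
back at least to \citet{Dixon83}. The closest work to \eqref{key} is
\citet[Section~2]{DM26}, who bound the moments of injective tensor norms by
means of Gaussian test vectors; see also the PAC-Bayesian argument of
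\citet{AdenAli25}. Inequality \eqref{key} is an exponential version of the
matrix case of the Dartois--McKenna bound, and we prove it directly. Our
contribution is to combine these ideas into a short and complete proof that
reaches the threshold $c>3$.

\section{Oracle inequalities under row and rank sparsity}\label{sec:results}

Throughout, $m$, $n$, $p$, $X$ and $A$ in \eqref{model} are arbitrary. We
write $\langle M,N\rangle=\operatorname{tr}(M'N)$ and
$\|M\|_F^2=\langle M,M\rangle$. An estimator defined by minimization may be
any measurable minimizer, and $\lesssim$ hides a factor that depends only
on $c$.

\subsection{The JRRS estimator}\label{sec:product}

The estimator of \citet{BSW12} is
\begin{equation}\label{jrrs}
\hat B\in\mathop{\arg\min}_{B\in\RR^{p\times n}}
\bigl\{\|Y-XB\|_F^2+\pen(B)\bigr\},
\end{equation}
where $\pen(0)=0$ and, for $B\neq0$,
\begin{equation}\label{pen}
\pen(B)=c\sigma^2r(B)\Bigl\{2n+\log(2e)|J(B)|
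+|J(B)|\log\frac{ep}{|J(B)|}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:one}
Let $c>3$ and $\rho=(c+3)/(c-3)$. For every $p\times n$ matrix $B$,
\begin{equation}\label{general}
\EE\bigl[\|XA-X\hat B\|_F^2\bigr]\le
\rho^2\|XA-XB\|_F^2+\frac{7\rho}{6}\pen(B)+\rho c\,n\sigma^2e^{-n}.
\end{equation}
In particular, for $c=12$,
\begin{equation}\label{twelve}
\EE\bigl[\|XA-X\hat B\|_F^2\bigr]\le
3\|XA-XB\|_F^2+2\pen(B)+20\,n\sigma^2e^{-n}.
\end{equation}
\end{theorem}

Inequality \eqref{twelve} implies \eqref{original} term by term, and it
also allows $B=0$. If $A\ne0$, the choice $B=A$ gives the adaptive rate
\begin{equation}\label{rate}
\EE\bigl[\|XA-X\hat B\|_F^2\bigr]\lesssim
\sigma^2r(A)\Bigl\{n+|J(A)|\log\frac{ep}{|J(A)|}\Bigr\}.
\end{equation}

\begin{remarks}
(1) In \citet{BSW12}, the rate \eqref{rate} is printed with
$\log(p/|J(A)|)$. The two forms are equivalent when $|J(A)|\le p/2$, but in
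general the factor $e$ is necessary. Take $n=1$, $X=I_p$ and
$A=(t,\dots,t)'$. For each value of $E$, we have $\hat B=Y$ once $t$ is
large. By Fatou's lemma the lower limit of the risk as $t\to\infty$ is at
least $p\sigma^2$, whereas $\log(p/|J(A)|)=0$.

(2) The three-block argument of \citet{BSW12} bounds the sum of the squared
norms of the three pieces of $X(\hat B-B)$ by $\|X(\hat B-B)\|_F^2$. This
is valid when the blocks of columns of $X$ are orthogonal, but otherwise
the pieces can cancel, for instance when two columns coincide. The
decomposition used below is orthogonal for every design.
\end{remarks}

The criterion can also choose among estimators computed from the same data.
The next result implies Theorem~2 of \citet{BSW12}, which has the constants
of \eqref{original}.

\begin{theorem}\label{thm:two}
Let $c=12$, let $B_1,B_2,\dots$ be random $p\times n$ matrices, and let
$\tilde B$ minimize $\|Y-XB_j\|_F^2+\pen(B_j)$ among them. Then
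\[
\EE\bigl[\|XA-X\tilde B\|_F^2\bigr]\le
5\inf_j\EE\bigl[\|XA-XB_j\|_F^2+\pen(B_j)\bigr]+48\,n\sigma^2e^{-n}.
\]
\end{theorem}

\subsection{An additive penalty}\label{sec:additive}

The penalty \eqref{pen} pays for the choice of the support $r(B)$ times.
\citet{She17} showed that paying once is enough. For Gaussian noise, our
proof recovers this with explicit constants when the test vector is
replaced by a test matrix. Set $\pen_+(0)=0$ and, for $B\ne0$,
\[
\pen_+(B)=c\sigma^2\Bigl\{r(B)\bigl(2n+|J(B)|\bigr)
+|J(B)|\log\frac{2ep}{|J(B)|}\Bigr\}\le\pen(B).
\]

\begin{theorem}\label{thm:three}
Theorems~\ref{thm:one} and~\ref{thm:two} hold with $\pen_+$ in place of
$\pen$, both in the definitions of the estimators and in the bounds.
\end{theorem}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

After rescaling, we may take $\sigma=1$. Let $X_J$ consist of the columns
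of $X$ indexed by $J$, and let $d_1(M)\ge d_2(M)\ge\cdots$ be the singular
values of a matrix $M$. All projections are orthogonal. We put
\[
K=c/3,\qquad \Delta(C)=\|XC-XA\|_F,\qquad w(k)=2n+k+k\log(2ep/k),
\]
so that $\pen(C)=c\,r(C)\,w(|J(C)|)$ for $C\ne0$.

\subsection{Proof of Theorem \ref{thm:one}}\label{app:one}

Fix $B$. Let $\Pi$ project onto the column space of $XB$. For nonempty
$J\subseteq\{1,\dots,p\}$, let $Q_J$ project onto the column space of
$(I-\Pi)X_J$. These projections are nonrandom, and their ranks are at most
$r(B)$ and $|J|$, respectively. Define
\[
Z=\sum_{J\ne\varnothing}\exp\bigl\{d_1^2(Q_JE)/3-w(|J|)\bigr\}.
\]
By Lemma~\ref{lem:vector} below and $\binom pk\le(ep/k)^k$,
\begin{equation}\label{EZ}
\EE[Z]\le\sum_{k=1}^p\binom pk e^{n+k-w(k)}
\le e^{-n}\sum_{k=1}^p2^{-k}\le e^{-n}.
\end{equation}

For any $p\times n$ matrix $C$, let $\Pi_C$ project onto the column space
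of $(I-\Pi)XC$. This space has dimension at most $r(C)\le n$ and lies in
the range of $Q_{J(C)}$, where $Q_\varnothing=0$. Since $x\le e^x$, we have
$d_1^2(Q_JE)\le3w(|J|)+3Z$ for all nonempty $J$. Hence
\begin{equation}\label{proj}
K\|\Pi_CE\|_F^2\le K\,r(C)\,d_1^2(Q_{J(C)}E)\le\pen(C)+cnZ.
\end{equation}
The ranges of $\Pi$ and $\Pi_C$ are orthogonal, and their sum contains the
columns of $XB$ and of $XC$. Therefore, for all $C$ simultaneously,
\begin{align}
2|\langle E,XC-XB\rangle|
&=2|\langle(\Pi+\Pi_C)E,XC-XB\rangle|\notag\\
&\le K\|\Pi E\|_F^2+K\|\Pi_CE\|_F^2+\|XC-XB\|_F^2/K\notag\\
&\le\pen(C)+W+\{\Delta(C)+\Delta(B)\}^2/K,\label{noise}
\end{align}
where $W=K\|\Pi E\|_F^2+cnZ$. From \eqref{EZ} and $\pen(B)\ge2cn\,r(B)$,
\begin{equation}\label{EW}
\EE[W]\le Kn\,r(B)+cne^{-n}\le\tfrac16\pen(B)+cne^{-n}.
\end{equation}

Comparing the criterion in \eqref{jrrs} at $\hat B$ and at $B$ gives
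\[
\Delta^2(\hat B)+\pen(\hat B)\le
\Delta^2(B)+\pen(B)+2\langle E,X\hat B-XB\rangle.
\]
Insert \eqref{noise} with $C=\hat B$, so that $\pen(\hat B)$ cancels. Then
use the Cauchy--Schwarz inequality in the form
\[
\frac{(x+y)^2}{K}\le\frac{2x^2}{K+1}+\frac{2y^2}{K-1}
=(1-\rho^{-1})x^2+(\rho-1)y^2.
\]
This leaves
\[
\rho^{-1}\Delta^2(\hat B)\le\rho\,\Delta^2(B)+\pen(B)+W,
\]
and \eqref{general} follows from \eqref{EW}. For $c=12$ we have $\rho=5/3$,
so the three constants are $25/9$, $35/18$ and $20$. This gives
\eqref{twelve}.\qed

\begin{lemma}\label{lem:vector}
If $Q$ is a nonrandom projection of rank $k$ in $\RR^m$, then
$\EE\exp\{d_1^2(QE)/3\}\le e^{n+k}$.
\end{lemma}

\begin{proof}
Let $u\sim N(0,I_m)$, $v\sim N(0,I_n)$ and $E$ be independent. If $b$ is a
leading unit right singular vector of $QE$, then
$\|QEv\|_2\ge d_1(QE)\,b'v$, and $b'v$ is standard normal given $E$. Given
$v$, on the other hand, $Ev$ has the law of $\|v\|_2\,u$. Thus, for
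$0<s<1$,
\[
\EE e^{s^2d_1^2(QE)/2}\le\EE e^{s\|QEv\|_2}
=\EE e^{s\|v\|_2\|Qu\|_2}
\le\EE e^{s(\|v\|_2^2+\|Qu\|_2^2)/2}=(1-s)^{-(n+k)/2},
\]
because $\|v\|_2^2+\|Qu\|_2^2$ is chi-square with $n+k$ degrees of freedom.
Take $s=5/6$. Then $s^2/2=25/72>1/3$ and $(1-s)^{-1/2}=\sqrt6<e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{app:two}

Fix $j$ and a nonrandom matrix $B$, which need not be a candidate. The
minimizing property of $\tilde B$ gives
\[
\Delta^2(\tilde B)+\pen(\tilde B)\le\Delta^2(B_j)+\pen(B_j)
+2\langle E,X\tilde B-XB\rangle-2\langle E,XB_j-XB\rangle.
\]
Since \eqref{noise} holds for all $C$ at once, it applies to $C=\tilde B$
and to $C=B_j$. With $K=4$ and $(x+y)^2/4\le(x^2+y^2)/2$, we obtain
\[
\Delta^2(\tilde B)\le3\Delta^2(B_j)+4\pen(B_j)+2\Delta^2(B)+4W.
\]
By \eqref{EW},
\[
\EE[\Delta^2(\tilde B)]\le\EE\bigl[3\Delta^2(B_j)+4\pen(B_j)\bigr]
+\bigl\{2\Delta^2(B)+\pen(B)\bigr\}+48ne^{-n}.
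\]
Now take the infimum of the term in braces over all $B$. This infimum is a
nonrandom number that is at most $2\Delta^2(B_j)+\pen(B_j)$ for every
outcome, so it is at most $\EE[2\Delta^2(B_j)+\pen(B_j)]$. As $j$ was
arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:three}}\label{app:three}

Keep $\Pi$, $Q_J$ and $\Pi_C$ from Section~\ref{app:one}. Write
$S_r(M)=\sum_{i=1}^rd_i^2(M)$, and define
\[
Z_+=\sum_{r=1}^{m\wedge n}\sum_{J\ne\varnothing}
\exp\Bigl\{S_r(Q_JE)/3-r(2n+|J|)-|J|\log\frac{2ep}{|J|}\Bigr\}.
\]
Lemma~\ref{lem:matrix} below and the count in \eqref{EZ} give
$\EE[Z_+]\le\sum_{r=1}^ne^{-rn}\le ne^{-n}$. For a projection $P$ of rank
$r$, we have $\|PM\|_F^2\le S_r(M)$. If $\Pi_C$ has rank $r\ge1$, then
$r\le r(C)$, and so
\[
K\|\Pi_CE\|_F^2\le K\,S_r(Q_{J(C)}E)\le\pen_+(C)+cZ_+.
\]
The resulting bound is trivial if $\Pi_C=0$. Using it in place of
\eqref{proj}, we obtain \eqref{noise} and \eqref{EW} for $\pen_+$, with
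$W=K\|\Pi E\|_F^2+cZ_+$. The remaining steps of Sections~\ref{app:one}
and~\ref{app:two} use no other property of the penalty.\qed

\begin{lemma}\label{lem:matrix}
If $Q$ is a nonrandom projection of rank $k$ in $\RR^m$ and
$1\le r\le m\wedge n$, then $\EE\exp\{S_r(QE)/3\}\le e^{r(n+k)}$.
\end{lemma}

\begin{proof}
Let $\|M\|_*=\max\{\langle N,M\rangle:d_1(N)\le1\}$ be the nuclear norm,
which satisfies $\|MN\|_*\le\|M\|_F\|N\|_F$. Take standard Gaussian
matrices $U$ and $V=[v_1,\dots,v_r]$ of sizes $m\times r$ and $n\times r$,
with $U$, $V$ and $E$ independent. If $a_i$ and $b_i$ are orthonormal left
and right singular vectors of $QE$, then
\[
\|QEV\|_*\ge\sum_{i=1}^ra_i'QEv_i=\sum_{i=1}^rd_i(QE)\,b_i'v_i,
\]
and the last sum is $N(0,S_r(QE))$ given $E$. Given $V$, the rows of $EV$
are independent $N(0,V'V)$ vectors, so $EV$ has the law of $U(V'V)^{1/2}$.
As $\|(V'V)^{1/2}\|_F=\|V\|_F$, we find, for $0<s<1$,
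\[
\EE e^{s^2S_r(QE)/2}\le\EE e^{s\|QEV\|_*}
\le\EE e^{s(\|V\|_F^2+\|QU\|_F^2)/2}=(1-s)^{-r(n+k)/2}.
\]
Take $s=5/6$ as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aden-Ali(2025)]{AdenAli25}
Aden-Ali, I. (2025). On the injective norm of sums of random tensors and
the moments of Gaussian chaoses. arXiv:2503.10580.

\bibitem[Birg\'e and Massart(2001)]{BM01}
Birg\'e, L. and Massart, P. (2001). Gaussian model selection.
\emph{J. Eur. Math. Soc.} \textbf{3} 203--268.

\bibitem[Bunea, She and Wegkamp(2011)]{BSW11}
Bunea, F., She, Y. and Wegkamp, M. H. (2011). Optimal selection of reduced
rank estimators of high-dimensional matrices. \emph{Ann. Statist.}
\textbf{39} 1282--1309.

\bibitem[Bunea, She and Wegkamp(2012)]{BSW12}
Bunea, F., She, Y. and Wegkamp, M. H. (2012). Joint variable and rank
selection for parsimonious estimation of high-dimensional matrices.
\emph{Ann. Statist.} \textbf{40} 2359--2388. arXiv:1110.3556.

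\bibitem[Dartois and McKenna(2026)]{DM26}
Dartois, S. and McKenna, B. (2026). A moment-based approach to the
injective norm of random tensors. arXiv:2603.01342.

\bibitem[Davidson and Szarek(2001)]{DS01}
Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random
matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach
Spaces, Vol.~I} 317--366. North-Holland, Amsterdam.

\bibitem[Dixon(1983)]{Dixon83}
Dixon, J. D. (1983). Estimating extremal eigenvalues and condition numbers
of matrices. \emph{SIAM J. Numer. Anal.} \textbf{20} 812--814.

\bibitem[Giraud(2011)]{Giraud11}
Giraud, C. (2011). Low rank multivariate regression.
\emph{Electron. J. Stat.} \textbf{5} 775--799. arXiv:1009.5165.

\bibitem[Giraud(2021)]{Giraud21}
Giraud, C. (2021). \emph{Introduction to High-Dimensional Statistics},
2nd ed. CRC Press, Boca Raton.

\bibitem[She(2017)]{She17}
She, Y. (2017). Selective factor extraction in high dimensions.
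\emph{Biometrika} \textbf{104} 97--110. arXiv:1403.6212.

\end{thebibliography}

\end{document}
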